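\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem,cite}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},topsep=3pt,itemsep=1pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\two}{\mathbf 2}
\newcommand{\one}{\mathbf 1}
\newcommand{\down}{\mathord{\downarrow}}
\DeclareMathOperator{\med}{med}

\title{The exact range of the Kelly--Trotter product conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong and Wang proved the Kelly--Trotter inequality
\(\dim(P\times Q)\geq\dim P+\dim Q-2\) for two posets of dimension three.
We extend their theorem to any number of factors: a product of \(k\) posets
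of dimension at least three has dimension at least \(k+2\), and this is
sharp. We also construct, for every \(n\geq4\), a poset of dimension \(n\)
whose product with the crown \(C_{16}\) still has dimension \(n\).
It follows that the Kelly--Trotter inequality holds for all posets of
dimensions \(m\) and \(n\) if and only if \(\min\{m,n\}\leq2\) or
\(m=n=3\). The lower bound comes from a Borsuk--Ulam argument, and needs
neither the classification of \(3\)-irreducible posets nor a computer.
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
order dimension; Cartesian product; crowns; Borsuk--Ulam theorem.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 06A07; Secondary 05E45.

\section{Introduction}\label{sec:introduction}

The dimension of a product of two finite posets lies between the larger of
their dimensions and the sum. In 1982, Kelly and
Trotter~\cite{KellyTrotter} conjectured that it is always close to the sum:
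\begin{equation}\label{eq:KT}
  \dim(P\times Q)\geq\dim P+\dim Q-2.
\end{equation}
This is trivial if one factor has dimension at most two. Equality holds for
standard examples of dimension at least three~\cite{Trotter1985,Lin}. In
the opposite direction, Trotter~\cite{Trotter1985} conjectured that,
whenever \(m\leq n\), some posets of dimensions \(m\) and \(n\) have a
product of dimension \(n\). See~\cite{Bergman} for related questions.

The first nontrivial case of \eqref{eq:KT} is \(\dim P=\dim Q=3\).
Reuter~\cite{Reuter} settled it for \(P=Q\). Felsner, M\"utze, and
Wittmann~\cite{FMW} approached it through the list of \(3\)-irreducible
posets~\cite{Kelly,TrotterMoore}, and treated products of two crowns and
products of two noncrowns. Dong and Wang~\cite{DW1} completed the case,
using coloring arguments for six infinite families and a computer search
for ten further posets. In a second paper~\cite{DW2}, they showed that
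\eqref{eq:KT} fails for dimensions \(m\geq3\) and \(n\geq8\). They asked
what happens for the fourteen pairs with \(3\leq m\leq n\leq7\) and
\((m,n)\neq(3,3)\).

We first extend the main theorem of~\cite{DW1}, which is the case \(k=2\)
of the following statement.

\medskip
\noindent\textbf{Theorem~\ref{thm:lower}.}\quad
\textit{If \(P_1,\ldots,P_k\) are finite posets of dimension at least
three, then}
\[
  \dim(P_1\times\cdots\times P_k)\geq k+2.
\]
\textit{Equality holds when all factors are crowns.}
\medskip

For \(r\geq3\), we write \(C_r\) for the crown with \(2r\) elements. It has
dimension three. Our second theorem shows that \eqref{eq:KT} already fails
for dimensions three and four.

\medskip
\noindent\textbf{Theorem~\ref{thm:example}.}\quad
\textit{For every \(n\geq4\), there is a finite poset \(Q_n\) such that}
\[
  \dim Q_n=\dim(C_{16}\times Q_n)=n.
\]

Thus Trotter's conjecture holds for \(m=3\) and every \(n\geq4\). The two
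theorems together answer the question of Dong and Wang, and they do so for
any number of factors.

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.}\quad
\textit{Let \(k\geq2\) and \(m_1,\ldots,m_k\geq3\). The inequality}
\[
  \dim(P_1\times\cdots\times P_k)\geq m_1+\cdots+m_k-2(k-1)
\]
\textit{holds for all finite posets with \(\dim P_i=m_i\) if and only if
\(m_1=\cdots=m_k=3\).}
\medskip

In Section~\ref{sec:topology}, we define a topological parameter
\(h(P)\leq\dim P-2\) and show that a product has dimension at least
\(2+\sum h(P_i)\). The method follows Lov\'asz's bound for the chromatic
number~\cite{Lovasz} and van Kampen's deleted product obstruction to
embeddings; see~\cite{Matousek}. Skopenkov's theorem on embedding products
of graphs~\cite{Skopenkov} is a geometric analogue. The same argument shows
that a product of two noncrown \(3\)-irreducible posets has dimension at
least five (Corollary~\ref{cor:irreducible}).

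The poset \(Q_n\) is built in Section~\ref{sec:construction} from a ring of
\((n-1)\)-cubes. A realizer of size \(n-1\) would match the directions of
all cubes consistently with its linear extensions. This is impossible,
because one trip around the ring permutes three of the directions. In
Section~\ref{sec:embedding}, we embed \(C_{16}\times Q_n\) in \(n\) chains.
We start from the covering method of Reuter~\cite{Reuter}, which Felsner et
al.~\cite{FMW} applied to crowns. The new point is to use a covering whose
labels return permuted, and to cancel this permutation against that of the
ring.

\section{Preliminaries}\label{sec:preliminaries}

Posets are finite and nonempty, apart from some auxiliary orders on sets of
real numbers and vectors. Put \([n]=\{1,\ldots,n\}\), and let \(\two\) be
the chain \(0<1\). We order \(\RR^d\) coordinatewise, with unit vectors
\(e_a\) and all-ones vector \(\one\). The dimension of \(P\) is the least
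\(d\geq1\) such that the order of \(P\) is the intersection of \(d\) linear
extensions, or equivalently, such that \(P\) embeds in a product of \(d\)
chains. We write \(\down x=\{u\in P:u\leq x\}\).

We use two known results. The first is due to Felsner, M\"utze, and
Wittmann~\cite{FMW}.

\begin{lemma}\label{lem:crown}
For every poset \(X\) and every \(r\geq3\),
\(\dim(X\times C_r)\leq\max\{3,\dim X+1\}\).
\end{lemma}

A poset has dimension at most two exactly when its incomparability graph is
transitively orientable~\cite{DushnikMiller}. By Gallai's
theorem~\cite{Gallai}, a graph is transitively orientable unless some
implication class contains an arc together with its reverse. These facts
give the second result.

\begin{lemma}\label{lem:gallai}
If \(\dim P\geq3\), then there is a sequence of ordered incomparable pairs,
leading from some \((x,y)\) to \((y,x)\), in which consecutive pairs are
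equal in one coordinate and comparable in the other.
\end{lemma}

Let \(\widehat P\) consist of all nonempty sets
\(\down b_1\cap\cdots\cap\down b_r\) with \(r\geq1\), ordered by inclusion.
The map \(x\mapsto\down x\) embeds \(P\) in \(\widehat P\). The following
is a version of the familiar invariance of dimension under completion.

\begin{lemma}\label{lem:completion}
\(\dim\prod_i\widehat P_i=\dim\prod_iP_i\).
\end{lemma}

\begin{proof}
Let \(f\) embed \(\prod P_i\) in \(\RR^d\). For
\(I=(I_i)\in\prod\widehat P_i\), let \(\hat f(I)\) be the coordinatewise
maximum of \(f\) on \(\prod I_i\). This map is isotone. If \(I\nleq J\), we
can choose \(a\in\prod I_i\) and an upper bound \(b\) of \(\prod J_i\) with
\(a\nleq b\). Then \(f(a)\leq\hat f(I)\), \(\hat f(J)\leq f(b)\), and
\(f(a)\nleq f(b)\). Hence \(\hat f(I)\nleq\hat f(J)\).
\end{proof}

\section{A topological lower bound}\label{sec:topology}

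In this section, all posets have dimension at least three, and cellular
chains have coefficients in \(\mathbb F_2\). Let \(Y\) be a finite cell
complex with an involution \(\tau\) that permutes its cells. Put
\(\nu=1+\tau\), so that \(\nu^2=0\). A \emph{hemisphere sequence} in \(Y\)
is a finite or infinite sequence \(x_0,x_1,\ldots\), where \(x_i\) is a
cellular \(i\)-chain, \(x_0\) is a sum of an odd number of vertices, and
\begin{equation}\label{eq:hemisphere}
  \partial x_{i+1}=\nu x_i.
\end{equation}
Terms after \(x_0\) are allowed to be zero. Such sequences are the usual
tool in homological proofs of the Borsuk--Ulam theorem.

Let \(\Delta(P)\) be the order complex of \(\widehat P\), whose simplices
are the nonempty totally ordered subsets. Let
\(Y(P)=\Delta(P)\times\Delta(P)\), with \(\tau\) exchanging the factors.
Let \(D(P)\) be the subcomplex formed by the cells \(\alpha\times\beta\)
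such that every vertex of \(\alpha\) is incomparable with every vertex of
\(\beta\). For posets \(P_1,\ldots,P_k\), put
\[
  A=\Bigl\{y\in\prod_{r=1}^kY(P_r):
     y_r\in D(P_r)\text{ for at least one }r\Bigr\}.
\]
Here \(\tau\) acts on all factors at once. It fixes no cell of \(A\).

\begin{lemma}\label{lem:BU}
If \(A\) has a hemisphere sequence \(z_0,\ldots,z_h\), then
\(\dim\prod P_r\geq h+2\).
\end{lemma}

\begin{proof}
Put \(d=\dim\prod P_r\). By Lemma~\ref{lem:completion}, there is an
embedding \(f:\prod\widehat P_r\to\RR^d\). Extend it to
\(\prod\Delta(P_r)\), affinely in each variable on every product of
simplices. A point of \(A\) is a pair \((u,v)\) with
\(u\in\prod\alpha_r\) and \(v\in\prod\beta_r\), where some
\(\alpha_r\times\beta_r\) is a cell of \(D(P_r)\). For
\(a=(\min\alpha_r)_r\) and \(b=(\max\beta_r)_r\), we have \(a\nleq b\),
\(f(a)\leq f(u)\), and \(f(v)\leq f(b)\). Thus \(f(u)-f(v)\) has a positive
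coordinate. By symmetry, it also has a negative coordinate. Projecting it
to \(\one^\perp\) and normalizing gives an equivariant map from \(A\) to
the antipodal sphere \(S^{d-2}\).

Give the sphere its usual decomposition with two antipodal cells in each
dimension. By equivariant cellular approximation, we may assume that the
map is cellular. The images \(z_i'\) of the \(z_i\) then form a hemisphere
sequence, and \(z_0'\) is a single vertex. If \(i<h\) and \(z_i'\) is a
single cell, then \(\partial z_{i+1}'=\nu z_i'\neq0\), so \(z_{i+1}'\) is a
single cell too. Hence \(z_h'\neq0\), and \(h\leq d-2\).
\end{proof}

Let \(h(P)\) be the largest \(h\) for which \(D(P)\) has a hemisphere
sequence \(x_0,\ldots,x_h\). Lemma~\ref{lem:gallai} provides an edge path
\(x_1\) in \(D(P)\) from a vertex \(x_0\) to \(\tau x_0\). Together with
Lemma~\ref{lem:BU} for \(k=1\), this gives
\begin{equation}\label{eq:h}
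  1\leq h(P)\leq\dim P-2.
\end{equation}

The next lemma uses the splitting of a tensor square that is familiar from
the construction of Steenrod squares.

\begin{lemma}\label{lem:extension}
Let \(x_0,\ldots,x_h\) be a hemisphere sequence in \(Y(P)\), where
\(h\geq1\).
\begin{enumerate}
\item The sequence \(x_0,\ldots,x_{h-1}\) extends to an infinite hemisphere
sequence in \(Y(P)\).
\item If \(\Delta(P)\) is contractible, then \(x_0,\ldots,x_h\) itself has
such an extension.
\end{enumerate}
\end{lemma}

\begin{proof}
If \(\partial x_i=\nu x_{i-1}\), then \(\nu x_i\) is a cycle. So a solution
of \eqref{eq:hemisphere} with at least two terms can be continued
indefinitely in any complex without homology in positive degrees. This
proves (ii).

As we work over a field, the chain complex of \(\Delta(P)\) splits as
\(H\oplus E\), where \(H\) has zero differential and \(E\) is exact. The
chain complex of \(Y(P)\) is therefore the direct sum of the
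\(\tau\)-invariant subcomplexes
\[
  H\otimes H
  \qquad\text{and}\qquad
  N=(H\otimes E)\oplus(E\otimes H)\oplus(E\otimes E).
\]
Write \(x_i=x_i'+x_i''\) accordingly. Both components satisfy
\eqref{eq:hemisphere}. Since \(N\) is exact, the sequence \((x_i'')\) can
be continued indefinitely. Since \(\nu x_{h-1}'=\partial x_h'=0\), the
sequence \(x_0',\ldots,x_{h-1}'\) can be continued by zeros. The sum of the
two continuations proves (i).
\end{proof}

\begin{proposition}\label{prop:topological}
Let \(h=h(P_1)+\cdots+h(P_k)\). Then
\[
  \dim(P_1\times\cdots\times P_k)\geq h+2.
\]
If \(b\) of the complexes \(\Delta(P_r)\) are contractible, then this
dimension is also at least \(h+b+1\).
\end{proposition}

\begin{proof}
Given infinite hemisphere sequences \(x\) in \(Y\) and \(y\) in \(Y'\),
define
\[
  (x*y)_q=\sum_{i+j=q}x_i\otimes\tau^iy_j.
\]
This is the standard diagonal formula for the group of order two. It gives
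a hemisphere sequence in \(Y\times Y'\), because
\begin{align*}
  \partial(x*y)_{q+1}
  &=\sum_{i+j=q}\bigl(\nu x_i\otimes\tau^{i+1}y_j
        +x_i\otimes\tau^i\nu y_j\bigr)\\
  &=\sum_{i+j=q}\bigl(\tau x_i\otimes\tau^{i+1}y_j
        +x_i\otimes\tau^iy_j\bigr)=\nu(x*y)_q.
\end{align*}

Put \(h_r=h(P_r)\). By Lemma~\ref{lem:extension}(i), there is an infinite
hemisphere sequence \(x^r\) in \(Y(P_r)\) whose terms of degree less than
\(h_r\) lie in \(D(P_r)\), and whose term of degree \(h_r\) has the same
boundary as a chain in \(D(P_r)\). Let \(z=(\cdots(x^1*x^2)*\cdots)*x^k\).
The chain \(z_q\) has one summand for each decomposition
\(q=i_1+\cdots+i_k\). The \(r\)th factor of this summand is \(x^r_{i_r}\)
or \(\tau x^r_{i_r}\), so the summand lies in \(A\) if \(i_r<h_r\) for some
\(r\).

Consequently, \(z_0,\ldots,z_{h-1}\) lie in \(A\), and so do all summands
of \(z_h\) except possibly one, say \(u_1\otimes\cdots\otimes u_k\), where
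\(u_r\) has degree \(h_r\). Choose chains \(u_r'\) in \(D(P_r)\) with
\(\partial u_r'=\partial u_r\). Then
\[
  z_h+(u_1+u_1')\otimes\cdots\otimes(u_k+u_k')
\]
lies in \(A\). It has the same boundary as \(z_h\), since the added term is
a product of cycles. Lemma~\ref{lem:BU} gives the first bound.

For the second bound, use Lemma~\ref{lem:extension}(ii) for the \(b\)
contractible factors. For each of them, the term of degree \(h_r\) now lies
in \(D(P_r)\) as well. Thus \(z_0,\ldots,z_{h+b-1}\) lie in \(A\), and
Lemma~\ref{lem:BU} applies again.
\end{proof}

In particular, \eqref{eq:KT} holds whenever both factors attain the upper
bound in \eqref{eq:h}.

\section{The posets \texorpdfstring{\(Q_n\)}{Q-n}}\label{sec:construction}

Fix \(n\geq4\) and put \(d=n-1\). Let \(\sigma\) be the permutation of
\([d]\) given by \(1\mapsto3\mapsto2\mapsto1\), with all other elements
fixed. It acts on \(\RR^d\) by \(\sigma e_a=e_{\sigma(a)}\).

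The six points \(e_a-e_b\), with \(a,b\in[3]\) distinct, span a regular
hexagon, which \(\sigma\) rotates through \(120^\circ\). On the outside of
each side, away from its ends, attach \(160\) small trapezoids. Each
trapezoid is half of a regular hexagon and is attached along its long base.
Choose them pairwise disjoint, with rational vertices, and so that the
figure remains \(\sigma\)-invariant. Let \(\Pi\) be the boundary of the
figure, dilated by a large multiple of the common denominator of its
vertices.

Thus \(\Pi\) is a simple \(\sigma\)-invariant polygon with vertices in
\(\ZZ^d\), and consecutive sides meet at an angle of \(120^\circ\). Along
each side, exactly one coordinate \(j\in[3]\) is constant. We call \(j\)
the \emph{type} of the side. Every trapezoid contributes one side of each
type. The dilation factor is taken large in terms of \(d\), so that the
sides are long, nonconsecutive sides are far apart, and \(\Pi\) is far from
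the origin.

For \(p\in\ZZ^d\) and \(a\in[d]\), put
\[
  F_a(p)=p+\bigl\{y\in\{0,1\}^d:y_a=0\bigr\}.
\]
Let \(R\) be the subposet of \(\ZZ^d\) formed by the union of the following
sets, which we call \emph{facets}:
\begin{enumerate}
\item \(F_j(p)\), \(F_j(p\vee p')\), and \(F_j(p')\), whenever \(p\) and
\(p'\) are consecutive lattice points on a side of type \(j\);
\item \(F_a(p)\), whenever \(p\) is a vertex of \(\Pi\) and \(a\in[d]\).
\end{enumerate}
In (i), the coordinatewise maximum is \(p\vee p'=p+e_a=p'+e_b\), where
\(\{a,b,j\}=[3]\).

Write \(|x|=x_1+\cdots+x_d\). Then \(0\leq|x|\leq d\) on \(R\). Every
element of \(R\) is within distance \(d\) of \(\Pi\), and comparable
elements are within distance \(d\) of each other.

\begin{lemma}\label{lem:tie}
Comparable elements of \(R\) agree in at least one coordinate.
\end{lemma}

\begin{proof}
Otherwise there are \(x,y\in R\) with \(y=x+\one\), \(|x|=0\), and
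\(|y|=d\). Then \(x\) is a lattice point of \(\Pi\), and \(y\) is the top
of some \(F_j(p\vee p')\). Hence \(x=(p\vee p')-e_j\), so \(x,p,p'\) form
an equilateral triangle of side \(\sqrt2\). This is impossible, because
consecutive sides of \(\Pi\) meet at \(120^\circ\) and nonconsecutive sides
are far apart.
\end{proof}

Order the set \(R/\sigma\) of orbits by \([x]\leq[y]\) if
\(x\leq\sigma^iy\) for some \(i\). Since \(|\sigma x|=|x|\), this is a
partial order. Define
\[
  Q_n=(R/\sigma)\times\two.
\]
If \(x,y\in R\) are within distance \(2d\), then \(x\) is far from
\(\sigma^{\pm1}y\). For such elements, \([x]\leq[y]\) if and only if
\(x\leq y\).

\begin{proposition}\label{prop:Q-lower}
\(\dim Q_n\geq n\).
\end{proposition}

\begin{proof}
Suppose that linear extensions \(L_1,\ldots,L_d\) realize \(Q_n\). If
\(u\nleq v\) are elements of \(R\times\two\) within distance \(2d\), then
some \(L_i\) \emph{reverses} \((u,v)\), that is, it puts the image of \(v\)
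below the image of \(u\). As in the graph of critical
pairs~\cite{FelsnerTrotter}, call \((u,v)\) and \((u',v')\) \emph{adjacent}
if \(u\leq v'\) and \(u'\leq v\). No linear extension reverses two adjacent
pairs.

For a facet \(F=F_a(p)\), the poset \(F\times\two\) is a \(d\)-cube. Give
the direction \(e_b\) the label \(b\) for \(b\neq a\), and give the
direction of \(\two\) the label \(a\). The \emph{\(b\)th pair} of \(F\)
consists of the atom of this cube in direction \(b\) and the complementary
coatom. These \(d\) pairs are pairwise adjacent. So there is a permutation
\(\pi_F\) of \([d]\) such that \(L_{\pi_F(b)}\) is the only extension that
reverses the \(b\)th pair.

\medskip
\noindent\textbf{Claim.} The permutation \(\pi_F\) does not depend on
\(F\).

\smallskip
First let \(F=F_j(p)\) and \(F'=F_j(p+e_a)\) be consecutive facets in (i).
Then \((F\cup F')\times\two\) is a product of \(d\) chains. For
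\(b\neq a\), let \(u\) be its atom in direction \(b\), and let \(v\) be its
largest element not above \(u\). An extension that reverses \((u,v)\) also
reverses the \(b\)th pairs of both \(F\) and \(F'\). Thus \(\pi_F\) and
\(\pi_{F'}\) agree at \(d-1\) points, and are equal.

Next let \(p\) be a vertex of \(\Pi\). The pairs
\[
  \bigl((p+e_b,0),(p+\one-e_b,1)\bigr)\qquad(b\in[d])
\]
are pairwise adjacent, so they are reversed by distinct extensions
\(L_{\rho(b)}\). For \(b\neq a\), the extension \(L_{\rho(b)}\) also
reverses the \(b\)th pair of \(F_a(p)\). Hence \(\pi_{F_a(p)}=\rho\) for
every \(a\). Going around \(\Pi\) proves the claim.

\medskip
Let \(\pi\) be the common permutation. The \(b\)th pair of \(F\) and the
\(\sigma(b)\)th pair of \(\sigma F\) have the same image in \(Q_n\).
Therefore \(\pi(b)=\pi(\sigma(b))\) for all \(b\), which contradicts the
injectivity of \(\pi\).
\end{proof}

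\section{An embedding of
\texorpdfstring{\(C_{16}\times Q_n\)}{C-16 x Q-n}}\label{sec:embedding}

Define the \emph{zigzag order} on \(\frac12\ZZ\) as follows: \(u\preceq v\)
if \(u\) and \(v\) lie in a common interval \([m,m+1]\) with \(m\in\ZZ\),
and \(v\) is at least as close as \(u\) to its odd end. Even integers are
minimal and odd integers are maximal. We identify \(C_{16}\) with the
integers modulo \(32\) under this order. Throughout the section, \(m\)
denotes an integer.

We shall place a small copy of \(R\) at each point of a decagon in
\(\RR^n\), so that one lap applies \(\sigma\). For each element of \(Q_n\),
the crown makes three laps and pauses once for two steps. The position of
the pause changes slowly along \(\Pi\), and this makes the map well defined
on \(R/\sigma\). A small perturbation then separates the points that the
pause has merged.

\subsection{A labeled decagon}

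Table~\ref{tab:decagon} gives the first four coordinates of points
\(\gamma(m)\in\RR^n\); all other coordinates are zero. Extend \(\gamma\)
linearly between consecutive integers and periodically with period \(10\).
It traces a simple closed decagon. On \([m,m+1]\), only one coordinate
\(c_m\) changes, and it increases toward the odd end. Note that
\(c_{m-1}\neq c_m\).

\begin{table}[htbp]
\centering
\caption{The decagon and its labels. A star marks the coordinate \(c_m\).}
\label{tab:decagon}
\small
\begin{tabular}{@{}l*{11}{c}@{}}
\toprule
\(m\)&0&1&2&3&4&5&6&7&8&9&10\\
\midrule
\(\gamma(m)\)&0110&0111&0101&0103&0003&0013&0012&1012&1010&1110&0110\\
\(c_m\)&4&3&4&2&3&4&1&4&2&1&4\\
\(\lambda_m\)&123*&12*3&123*&1*32&13*2&132*&*321&132*&1*23&*123&312*\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:decagon}
For \(u,v\in\frac12\ZZ\), we have \(\gamma(u)\leq\gamma(v)\) if and only if
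\(u\preceq v+10i\) for some \(i\in\ZZ\).
\end{lemma}

\begin{proof}
Sufficiency is clear. If \(\gamma(u)\leq\gamma(v)\), choose an even
\(a\preceq u\) and an odd \(b\succeq v\). Then \(\gamma(a)\leq\gamma(b)\),
and the table shows that \(a\equiv b\pm1\pmod{10}\). The order interval
from \(\gamma(a)\) to \(\gamma(b)\) is therefore a side of the decagon. It
contains \(\gamma(u)\) and \(\gamma(v)\), in this order.
\end{proof}

Define bijections \(\lambda_m:[n]\setminus\{c_m\}\to[d]\) as follows. Let
\(\lambda_0\) be the increasing bijection. Require that \(\lambda_{m-1}\)
and \(\lambda_m\) agree outside \(\{c_{m-1},c_m\}\). The remaining label
\[
  j_m=\lambda_{m-1}(c_m)=\lambda_m(c_{m-1})
\]
belongs to \([3]\). The last row of the table shows that
\(\lambda_{10}=\sigma\circ\lambda_0\). Hence
\(\lambda_{m+10}=\sigma\circ\lambda_m\) and \(j_{m+10}=\sigma(j_m)\) for
all \(m\).

For \(x\in R\), \(u\in\frac12\ZZ\), and \(c\in[n]\), put
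\[
  x\langle u,c\rangle=
  \begin{cases}
    x_{\lambda_m(c)}&\text{if }u\in[m,m+1]\text{ and }c\neq c_m
       \text{ for some }m,\\
    0&\text{if }u=m+\tfrac12\text{ and }c=c_m.
  \end{cases}
\]
This is well defined, and
\begin{equation}\label{eq:twist}
  (\sigma x)\langle u+10,c\rangle=x\langle u,c\rangle.
\end{equation}

\subsection{The pause}

For \(s\in\frac12\ZZ\), define a nondecreasing map
\(z_s:\ZZ\to\frac12\ZZ\) by
\begin{equation}\label{eq:median}
  z_s(t)=\med\{t-2,s,t\}\quad\text{if }|t-s|\leq24,
  \qquad z_s(t+32)=z_s(t)+30,
\end{equation}
where \(\med\) denotes the median. The two rules are consistent. For
\(s\in[m,m+1]\) and \(|t-s|\leq24\), the first rule reads
\begin{equation}\label{eq:pause}
  z_s(t)=
  \begin{cases}
    t&\text{if }t\leq m,\\
    s&\text{if }t\in\{m+1,m+2\},\\
    t-2&\text{if }t\geq m+3.
  \end{cases}
\end{equation}
It follows that \(z_s(t)\preceq z_{s'}(t')\) whenever \(s\preceq s'\) and
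\(t\preceq t'\). Moreover,
\begin{equation}\label{eq:shift}
  z_{s+160}(t)=z_s(t-160)+160=z_s(t)+10.
\end{equation}

We now decide where each element of \(R\times\two\) pauses. Put
\(\delta=1/(100d)\).

\begin{lemma}\label{lem:theta}
If the dilation factor of \(\Pi\) is large enough, there is a map
\(\theta:R\to\RR/480\ZZ\) with \(\theta(\sigma x)=\theta(x)+160\) such
that, for all comparable \(x,y\in R\),
\begin{enumerate}
\item \(\theta(x)\) and \(\theta(y)\) are within distance \(\delta/8\);
\item if \(\theta(x)\) is within distance \(1/4\) of \(m\), then
\(x_{j_m}=y_{j_m}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Orient \(\Pi\) so that \(\sigma\) advances it by a third of a turn. Number
the trapezoids on one side of the original hexagon by \(0,\ldots,159\) in
this direction. From trapezoid \(m\), choose the side \(\Sigma_m\) of type
\(j_m\). Put \(\Sigma_{m+160}=\sigma\Sigma_m\). This side has type
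\(\sigma(j_m)=\sigma^{16}(j_m)=j_{m+160}\). We obtain \(480\) sides in
cyclic order.

Define a continuous map \(\theta_0:\Pi\to\RR/480\ZZ\) that increases
linearly from \(m-\frac12\) to \(m+\frac12\) along \(\Sigma_m\) and is
constant on every other side. For \(x\in R\), choose \(p(x)\in\Pi\) within
distance \(d\) of \(x\), with \(p(\sigma x)=\sigma p(x)\). Put
\(\theta(x)=\theta_0(p(x))\).

If \(x\) and \(y\) are comparable, then \(p(x)\) and \(p(y)\) are within
distance \(3d\). So (i) holds for a large dilation factor. In (ii), the
point \(p(x)\) lies in the middle half of \(\Sigma_m\), far from all other
sides. Then \(x\) and \(y\) both lie in facets \(F_{j_m}(\cdot)\) belonging
to \(\Sigma_m\), and coordinate \(j_m\) is constant on the union of these
facets.
\end{proof}

We represent values of \(\theta\) by real numbers, taking nearby
representatives for comparable elements. For \((x,\ell)\in R\times\two\),
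put \(\omega(x,\ell)=|x|+(d+1)\ell\) and
\[
  s(x,\ell)=
  \begin{cases}
    m&\text{if }|\theta(x)-m|\leq\frac18-(-1)^m\delta\,\omega(x,\ell)
       \text{ for some }m,\\[2pt]
    \lfloor\theta(x)\rfloor+\frac12&\text{otherwise}.
  \end{cases}
\]
The threshold in the first line lies between \(1/10\) and \(1/5\). In
particular,
\begin{equation}\label{eq:s-theta}
  s(x,\ell)\geq m\ \Longrightarrow\ \theta(x)\geq m-\tfrac15,
  \qquad
  s(x,\ell)\leq m\ \Longrightarrow\ \theta(x)\leq m+\tfrac15.
\end{equation}

\begin{lemma}\label{lem:s}
Let \(x\leq y\) in \(R\). Then \(s(x,\ell)\preceq s(y,\ell')\) whenever
\(\ell\leq\ell'\), and \(s(y,0)\preceq s(x,1)\).
\end{lemma}

\begin{proof}
Each assertion has the form \(s(u)\preceq s(v)\), where \(u=v\) or
\(\omega(v)\geq\omega(u)+1\). Assume the latter. The two values of
\(\theta\) differ by at most \(\delta/8\). In passing from \(u\) to \(v\),
the threshold grows by at least \(\delta\) for odd \(m\), and shrinks by at
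least \(\delta\) for even \(m\). So \(s(u)=s(v)\) if \(s(u)\) is an odd
integer or \(s(v)\) is an even integer. If neither is an integer, they are
equal as well. In the remaining cases, \(s(u)\) is an even integer or
\(s(v)\) is an odd integer, and \(|s(u)-s(v)|\leq\frac12\). Thus
\(s(u)\preceq s(v)\).
\end{proof}

\subsection{The perturbation}

Define \(g_m:C_{16}\to\RR\) by
\[
  g_m(t)=
  \begin{cases}
    2(-1)^m&\text{if }t\equiv m-1,\ m,\ m+1\pmod{32},\\
    -2(-1)^m&\text{if }t\equiv m+2,\ m+3,\ m+4\pmod{32},\\
    0&\text{otherwise}.
  \end{cases}
\]
This function is isotone. It changes by \(4\) on the edge \(\{m+1,m+2\}\)
of the crown, and by at most \(2\) on every other edge.

For \(c\in[n]\) and \(\theta\in\RR\), define
\(w_c^\theta:C_{16}\to\RR\) by setting
\[
  w_c^{m+1/4}=
  \begin{cases}g_m&\text{if }c\neq c_m,\\g_{m-1}&\text{if }c=c_m,\end{cases}
  \qquad
  w_c^{m+3/4}=
  \begin{cases}g_m&\text{if }c\neq c_m,\\g_{m+1}&\text{if }c=c_m,\end{cases}
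\]
and interpolating linearly in \(\theta\). Each \(w_c^\theta\) is isotone
with values in \([-2,2]\), and \(w_c^{\theta+160}=w_c^\theta\). The slope
in \(\theta\) is at most \(8\) in absolute value. Hence, for comparable
\(x,y\in R\),
\begin{equation}\label{eq:lipschitz}
  \bigl|w_c^{\theta(x)}(t)-w_c^{\theta(y)}(t)\bigr|\leq\delta.
\end{equation}

\begin{lemma}\label{lem:w}
Let \(x\leq y\) in \(R\), and let
\(\theta=\theta(x)\in[m-\frac14,m+\frac54]\).
\begin{enumerate}
\item Every \(w_c^\theta\) is a convex combination of
\(g_{m-1},g_m,g_{m+1}\).
\item The function \(w_{c_m}^\theta\) is a convex combination of
\(g_{m-1}\) and \(g_{m+1}\).
\item There is \(c\neq c_m\) with \(w_c^\theta=g_m\) and
\(x_{\lambda_m(c)}=y_{\lambda_m(c)}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the values at \(m-\frac14\), \(m+\frac14\),
\(m+\frac34\), and \(m+\frac54\). For (iii), take \(c=c_{m-1}\) if
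\(\theta\leq m+\frac14\), and \(c=c_{m+1}\) if \(\theta\geq m+\frac34\). In
both cases \(w_c^\theta=g_m\). The label \(\lambda_m(c)\) is \(j_m\) or
\(j_{m+1}\), respectively, so Lemma~\ref{lem:theta}(ii) applies. For the
other values of \(\theta\), we have \(w_c^\theta=g_m\) for all
\(c\neq c_m\), and Lemma~\ref{lem:tie} provides a suitable \(c\).
\end{proof}

\subsection{The embedding}

\begin{proposition}\label{prop:Q-upper}
\(\dim(C_{16}\times Q_n)\leq n\).
\end{proposition}

\begin{proof}
Let \(T\) be the chain \(\RR\times\RR\) with the lexicographic order. For
\((x,\ell,t)\in R\times\two\times\ZZ\), put \(z=z_{s(x,\ell)}(t)\), and
define \(\Phi(x,\ell,t)\in T^n\) by
\[
  \Phi_c(x,\ell,t)=
  \Bigl(\gamma_c(z),\
   10\,x\langle z,c\rangle+3\ell+w_c^{\theta(x)}(t)+\delta|x|\Bigr)
  \qquad(c\in[n]).
\]
Replacing \(x\) by \(\sigma x\) adds \(160\) to both \(\theta\) and \(s\).
By \eqref{eq:shift}, it adds \(10\) to \(z\), so \(\Phi\) is unchanged by
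\eqref{eq:twist}. Adding \(480\) to \(\theta(x)\), or \(32\) to \(t\), adds
\(30\) to \(z\) and also leaves \(\Phi\) unchanged. Thus \(\Phi\) is well
defined on \(Q_n\times C_{16}\). We show that it is an order embedding.

For two triples \((x,\ell,t)\) and \((y,\ell',t')\), write
\(s=s(x,\ell)\), \(s'=s(y,\ell')\), \(z=z_s(t)\), and \(z'=z_{s'}(t')\).

\smallskip
\noindent\emph{The map preserves order.}
Let \(x\leq y\), \(\ell\leq\ell'\), and \(t\preceq t'\).
Lemma~\ref{lem:s} gives \(s\preceq s'\), so \(z\preceq z'\) and
\(\gamma(z)\leq\gamma(z')\). Let \(z,z'\in[i,i+1]\) with \(i\in\ZZ\), and
suppose that \(\gamma_c(z)=\gamma_c(z')\). Then \(c\neq c_i\) or \(z=z'\).
In either case, \(x\langle z,c\rangle\leq y\langle z',c\rangle\). Also,
\[
  w_c^{\theta(x)}(t)+\delta|x|\leq w_c^{\theta(y)}(t')+\delta|y|,
\]
because \(w_c^\theta\) is isotone, and the error in \eqref{eq:lipschitz} is
covered by \(|y|\geq|x|+1\) when \(x\neq y\). Hence
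\(\Phi(x,\ell,t)\leq\Phi(y,\ell',t')\).

\smallskip
\noindent\emph{The map reflects order.}
Suppose that \(\Phi(x,\ell,t)\leq\Phi(y,\ell',t')\). Then
\(\gamma(z)\leq\gamma(z')\). By Lemma~\ref{lem:decagon}, after replacing
\(y\) within its orbit and choosing the representative of \(\theta(y)\)
suitably, we may assume that \(z\preceq z'\). Fix \(i\in\ZZ\) with
\(z,z'\in[i,i+1]\).

\medskip
\noindent\textbf{Claim 1.} \(x\leq y\).

\smallskip
For \(c\neq c_i\), the first components of the two values of \(\Phi_c\)
agree. The second components give
\(10x_{\lambda_i(c)}\leq10y_{\lambda_i(c)}+3+4+d\delta\). As \(x\) and
\(y\) are integer vectors and \(\lambda_i\) is onto, Claim~1 follows.

\medskip
We can now take \(|\theta(x)-\theta(y)|\leq\delta/8\), changing \(t'\) by a
multiple of \(32\) to keep \(z'\) fixed. After shifting \(t\) and \(t'\) by
the same multiple of \(32\), and \(i\) accordingly, we may also assume
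\(|t-s|\leq16\). Then \(|z'-s'|\leq18\), so \(|t'-s'|\leq24\). Thus both
\(z\) and \(z'\) are given by the median formula in \eqref{eq:median}.

Write \(w_c=w_c^{\theta(x)}\). Call a coordinate \(c\) \emph{tied} if
\(\gamma_c(z)=\gamma_c(z')\) and
\(x\langle z,c\rangle=y\langle z',c\rangle\). By \eqref{eq:lipschitz} and
\((d+1)\delta<1\), every tied coordinate satisfies
\begin{equation}\label{eq:tied}
  3\ell+w_c(t)<3\ell'+w_c(t')+1.
\end{equation}

\medskip
\noindent\textbf{Claim 2.} \(t\preceq t'\).

\smallskip
Otherwise, the path of consecutive integers from \(t\) to \(t'\) contains a
step from an odd integer to an even one. Denote the ends of this step by
\(m+1\) and \(m+2\).

Suppose first that \(t<t'\). Then \(m\) is even, \(z\leq t\leq m+1\), and
\(z'\geq t'-2\geq m\). If \(z<m\), then \(z\preceq z'\) forces \(z'=m\),
which is impossible because \(m\) is minimal. Likewise, \(z'>m+1\) is
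impossible because \(m+1\) is maximal. So \(z,z'\in[m,m+1]\). It follows
that \(t\in\{m,m+1\}\) and \(t'\in\{m+2,m+3\}\), and the median formula
gives \(s\geq m\) and \(s'\leq m+1\). If \(t>t'\), then \(m\) is odd. The
same reasoning gives \(z,z'\in[m,m+1]\), \(t'\in\{m,m+1\}\),
\(t\in\{m+2,m+3\}\), \(s'\geq m\), and \(s\leq m+1\).

In both cases, \(g_m(t)=2\) and \(g_m(t')=-2\), while \eqref{eq:s-theta}
gives \(\theta(x)\in[m-\frac14,m+\frac54]\). The coordinate in
Lemma~\ref{lem:w}(iii) is tied. For it, \eqref{eq:tied} reads
\(3\ell+2<3\ell'-1\), a contradiction. This proves Claim~2.

\medskip
\noindent\textbf{Claim 3.} \(\ell\leq\ell'\).

\smallskip
Suppose that \(\ell=1\) and \(\ell'=0\). By \eqref{eq:tied}, it suffices to
find a tied coordinate with \(w_c(t')-w_c(t)\leq2\). Lemma~\ref{lem:s}
gives \(s'\preceq s\). Choose \(m\) with \(s,s'\in[m,m+1]\). By
\eqref{eq:s-theta}, Lemma~\ref{lem:w} applies to this \(m\). Put
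\(M=\{m,m+1,m+2,m+3\}\), and recall that \(|t-t'|\leq1\) by Claim~2.

\smallskip
\noindent\emph{Case 1: \(\{t,t'\}\not\subseteq M\).}
Each of \(g_{m-1},g_m,g_{m+1}\) changes by at most \(2\) from \(t\) to
\(t'\). By Lemma~\ref{lem:w}(i), so does every \(w_c\). By
Lemma~\ref{lem:tie}, some \(c\neq c_i\) is tied.

\smallskip
\noindent\emph{Case 2: \(\{t,t'\}\subseteq M\) and
\(\{t,t'\}\neq\{m+1,m+2\}\).}
Here \(g_m(t)=g_m(t')\), and \(z,z'\in[m,m+1]\) by \eqref{eq:pause}. The
coordinate in Lemma~\ref{lem:w}(iii) is tied and has \(w_c(t)=w_c(t')\).

\smallskip
\noindent\emph{Case 3: \(\{t,t'\}=\{m+1,m+2\}\).}
Now \(s=z\preceq z'=s'\preceq s\), so all four numbers are equal. The
coordinate \(c_m\) is tied. Indeed, if \(s=m+\frac12\), then
\(x\langle s,c_m\rangle\) and \(y\langle s,c_m\rangle\) are both zero. If
\(s\) is an integer, they are \(x_{j_s}\) and \(y_{j_s}\), which agree by
Lemma~\ref{lem:theta}(ii). Each of \(g_{m-1}\) and \(g_{m+1}\) takes the
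same value at \(m+1\) and \(m+2\). So \(w_{c_m}(t)=w_{c_m}(t')\) by
Lemma~\ref{lem:w}(ii).

\smallskip
This proves Claim~3. The three claims show that
\(([x],\ell,t)\leq([y],\ell',t')\) in \(Q_n\times C_{16}\).
\end{proof}

\section{Proofs of the main results}\label{sec:main-results}

\begin{theorem}\label{thm:lower}
If \(P_1,\ldots,P_k\) are finite posets of dimension at least three, then
\[
  \dim(P_1\times\cdots\times P_k)\geq k+2.
\]
Equality holds when all factors are crowns.
\end{theorem}

\begin{proof}
The inequality follows from Proposition~\ref{prop:topological} and
\eqref{eq:h}. For crowns, repeated use of Lemma~\ref{lem:crown} gives the
matching upper bound.
\end{proof}

\begin{theorem}\label{thm:example}
For every \(n\geq4\), there is a finite poset \(Q_n\) such that
\[
  \dim Q_n=\dim(C_{16}\times Q_n)=n.
\]
\end{theorem}

\begin{proof}
Propositions~\ref{prop:Q-lower} and~\ref{prop:Q-upper} give
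\(n\leq\dim Q_n\leq\dim(C_{16}\times Q_n)\leq n\).
\end{proof}

\begin{theorem}\label{thm:main}
Let \(k\geq2\) and \(m_1,\ldots,m_k\geq3\). The inequality
\[
  \dim(P_1\times\cdots\times P_k)\geq m_1+\cdots+m_k-2(k-1)
\]
holds for all finite posets with \(\dim P_i=m_i\) if and only if
\(m_1=\cdots=m_k=3\). In particular, \eqref{eq:KT} holds for all posets of
dimensions \(m\) and \(n\) if and only if \(\min\{m,n\}\leq2\) or
\(m=n=3\).
\end{theorem}

\begin{proof}
If all \(m_i\) equal \(3\), apply Theorem~\ref{thm:lower}. Otherwise, we
may assume \(m_1\geq4\). Let \(P_1=Q_{m_1}\). For \(i\geq2\), let \(P_i\)
be the product of \(m_i-2\) copies of \(C_{16}\), so that
\(\dim P_i=m_i\) by Theorem~\ref{thm:lower}. The whole product consists of
\(Q_{m_1}\) and \(N=\sum_{i\geq2}(m_i-2)\geq1\) crowns. By
Theorem~\ref{thm:example} and Lemma~\ref{lem:crown}, its dimension is at
most \(m_1+N-1\). The right side of the stated inequality is \(m_1+N\).
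\end{proof}

Recall that a poset is \(3\)-irreducible if it has dimension three and all
its proper subposets have smaller dimension. For such factors,
Theorem~\ref{thm:lower} can be strengthened. This is the only place where
we use their classification.

\begin{corollary}\label{cor:irreducible}
A product of \(a\geq0\) crowns and \(b\geq1\) noncrown \(3\)-irreducible
posets has dimension at least \(a+2b+1\). This is best possible for all
\(a\) and \(b\).
\end{corollary}

\begin{proof}
Let \(P\) be a noncrown \(3\)-irreducible poset. Inspection of the list
in~\cite{Kelly,TrotterMoore}, reproduced in~\cite{DW1}, shows that \(P\)
has an element \(u\) above all minimal elements or an element \(v\) below
all maximal elements. For \(I\in\widehat P\), put
\(\varphi(I)=I\cap\down u\) in the first case. In the second case, let
\(\varphi(I)\) be the intersection of all sets \(\down x\) that contain
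\(I\cup\{v\}\). Then \(\varphi\) is an isotone self-map of \(\widehat P\).
In the pointwise order, it is comparable both with the identity and with a
constant map. Comparable isotone maps induce homotopic maps of order
complexes, so \(\Delta(P)\) is contractible.
Proposition~\ref{prop:topological} and \eqref{eq:h} now give the lower
bound \((a+b)+b+1\).

For sharpness, identify \(C_3\) with the integers modulo \(6\) in the
zigzag order. The seven points \((0,0)\), \((\pm1,0)\), \((\pm2,0)\),
\((0,1)\), \((0,2)\) of \(C_3\times C_3\) form the \(3\)-irreducible poset
\(B\) of Kelly's list. By Lemma~\ref{lem:crown}, a product of \(b\) copies
of \(B\) and \(a\) crowns has dimension at most \(3+2(b-1)+a\).
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:example} determine the least
dimension of \(P\times Q\) when \(\dim P=3\leq\dim Q\): it is
\(\max\{4,\dim Q\}\). For \(\dim P=\dim Q=4\), the proof of
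Theorem~\ref{thm:main} shows that the least dimension is \(4\) or \(5\). We
do not know which value is correct.

\begin{thebibliography}{99}

\bibitem{Bergman}
G. M. Bergman,
Some frustrating questions on dimensions of products of posets.
\textit{Discrete Math.} 349 (2026), Article 115002.

\bibitem{DW1}
Z. Dong and K. Wang,
The Kelly--Trotter product conjecture for posets of dimension three.
arXiv:2608.14434, 2026.

\bibitem{DW2}
Z. Dong and K. Wang,
The Kelly--Trotter conjecture and dimension of poset products.
arXiv:2609.31441, 2026.

\bibitem{DushnikMiller}
B. Dushnik and E. W. Miller,
Partially ordered sets.
\textit{Amer. J. Math.} 63 (1941), 600--610.

\bibitem{FMW}
S. Felsner, T. M\"utze, and M. Wittmann,
Order dimension, grids, and products.
\textit{Order} 42 (2025), 811--827.

\bibitem{FelsnerTrotter}
S. Felsner and W. T. Trotter,
Dimension, graph and hypergraph coloring.
\textit{Order} 17 (2000), 167--177.

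\bibitem{Gallai}
T. Gallai,
Transitiv orientierbare Graphen.
\textit{Acta Math. Acad. Sci. Hungar.} 18 (1967), 25--66.

\bibitem{Kelly}
D. Kelly,
The \(3\)-irreducible partially ordered sets.
\textit{Canad. J. Math.} 29 (1977), 367--383.

\bibitem{KellyTrotter}
D. Kelly and W. T. Trotter,
Dimension theory for ordered sets.
In: I. Rival (Ed.), \textit{Ordered Sets}, D. Reidel, 1982, pp. 171--211.

\bibitem{Lin}
C. Lin,
The dimension of the Cartesian product of posets.
\textit{Discrete Math.} 88 (1991), 79--92.

\bibitem{Lovasz}
L. Lov\'asz,
Kneser's conjecture, chromatic number, and homotopy.
\textit{J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{Matousek}
J. Matou\v{s}ek,
\textit{Using the Borsuk--Ulam Theorem}.
Springer, Berlin, 2003.

\bibitem{Reuter}
K. Reuter,
On the dimension of the Cartesian product of relations and orders.
\textit{Order} 6 (1989), 277--293.

\bibitem{Skopenkov}
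M. Skopenkov,
Embedding products of graphs into Euclidean spaces.
\textit{Fund. Math.} 179 (2003), 191--198.

\bibitem{Trotter1985}
W. T. Trotter,
The dimension of the Cartesian product of partial orders.
\textit{Discrete Math.} 53 (1985), 255--263.

\bibitem{TrotterMoore}
W. T. Trotter and J. I. Moore,
Characterization problems for graphs, partially ordered sets, lattices,
and families of sets.
\textit{Discrete Math.} 16 (1976), 361--381.

\end{thebibliography}
\end{document}
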